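\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\north}{\mathsf n}
\newcommand{\east}{\mathsf e}

\title{Undecidability of Tiling with Two Connected Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is co-RE-complete, and so undecidable, whether two connected
polyominoes tile the plane. Both polyominoes are simply connected, one of them
is a fixed shape with 56 cells, and reflections may be allowed or forbidden.
The same construction shows that tiling by translations alone is
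co-RE-complete for four simply connected polyominoes. The previous bounds for
connected polyominoes were three and five, respectively. For congruent copies,
the single connected polyomino is now the only open case.

Both results come from a theorem about one rectangle. Given a rectangle with a
marked corner and a list of the ways in which two rotated copies may touch, it
is undecidable whether the copies can tile the plane with no two marked corners
meeting.
\end{abstract}

\section{Introduction}

A \defn{polyomino} is a finite union of unit squares of the integer grid,
called its \defn{cells}. It is \defn{connected} if its cells are linked through
shared edges, and \defn{simply connected} if its boundary is one simple closed
curve. Copies of given shapes \defn{tile} the plane if they cover it and have
disjoint interiors. A tiling need not use every shape. We study the following
two problems for a fixed number~$k$.

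\begin{problem}[Tiling with $k$ Polyominoes]\label{prob:congruent}
Given $k$ connected polyominoes, do congruent copies of them tile the plane?
\end{problem}

\begin{problem}[Translational Tiling with $k$ Polyominoes]\label{prob:translate}
Given $k$ connected polyominoes, do translates of them tile the plane?
\end{problem}

With no bound on $k$, both problems are undecidable by the work of Berger
\cite{Ber66} and Golomb \cite{Gol70}. Ollinger \cite{Oll09} showed that a
constant number of tiles suffices, and the goal since then has been to find
the least such number. Table~\ref{tab:history} lists the main steps.

The smallest numbers so far were obtained by giving up connectivity. The
MIT--ULB CompGeom Group \cite{MIT25} reached two polyominoes, and three for
translations, with one disconnected tile. Building on their tromino theorem,
Yang and Shen \cite{YS26} reached two disconnected tiles for translations, and
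Demaine and Langerman \cite{DL26b} reached one disconnected tile with
rotations. In three dimensions a single connected polycube suffices
\cite{DL26a}. These constructions let one tile reach past another, which
connected tiles in the plane cannot do. Demaine and Langerman \cite{DL26b}
accordingly list the connected cases as the remaining open problems:
$k\in\{1,2\}$ in Problem~\ref{prob:congruent}, and $k\in\{2,3,4\}$ in
Problem~\ref{prob:translate}.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Tiling by translates & Tiling by congruent copies & Result & Year\\
\midrule
3, one disconnected & 2, one disconnected & undecidable \cite{MIT25} & 2025\\
2 disconnected & & undecidable \cite{YS26} & 2026\\
 & 1 disconnected & undecidable \cite{DL26b} & 2026\\
\midrule
 & 3 polygons & undecidable \cite{DL24} & 2024\\
 & 2 polygons (polyhexes) & undecidable \cite{Sta25} & 2025\\
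\midrule
unboundedly many connected & unboundedly many connected & undecidable \cite{Gol70} & 1970\\
11 connected & 5 connected & undecidable \cite{Oll09} & 2009\\
8 connected & & undecidable \cite{YZ24} & 2024\\
 & 3 connected & undecidable \cite{Sta25,Kim25} & 2025\\
5 connected & & undecidable \cite{Kim25} & 2025\\
\textbf{4 connected} & \textbf{2 connected} &
  \textbf{undecidable} (Cors.~\ref{cor:two}, \ref{cor:four}) & new\\
\midrule
2 or 3 connected & 1 connected & open & \\
1, connected or not & & decidable \cite{BN91,Bha20} & \\
\bottomrule
\end{tabular}
\caption{Tiling the plane with few shapes. The shapes are polyominoes unless
stated otherwise.}
\label{tab:history}
\end{table}

\subsection{Our Results: Tiling with Rotations}

Let $S$ be the $8\times 8$ square with the two middle cells of each side
removed (Figure~\ref{fig:staple}).

\begin{enumerate}
\item Given a simply connected polyomino $B$, it is co-RE-complete whether
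  congruent copies of $B$ and $S$ tile the plane (Corollary~\ref{cor:two}).
  The same holds if reflections are forbidden.
\end{enumerate}

Thus Problem~\ref{prob:congruent} is undecidable for every $k\ge2$. The closest
earlier results are the two polyominoes of \cite{MIT25}, one of which is
disconnected, and the two polygons of Stade \cite{Sta25}, which live on the
hexagonal grid. As reported in \cite{MIT25}, Stade found it difficult to carry
his construction over to two polyominoes. We do not settle the case $k=1$. Our
proof depends on the second tile.

\subsection{Our Results: Tiling by Translation}

Our tilings use only three orientations of $B$, and $S$ has only one.

\begin{enumerate}
\setcounter{enumi}{1}
\item Tiling by translates of four simply connected polyominoes is
  co-RE-complete (Corollary~\ref{cor:four}). One of them is $S$, and the other
  three are rotations of each other.
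\item Some four simply connected polyominoes tile the grid by translation, but
  never periodically (Corollary~\ref{cor:aperiodic}).
\end{enumerate}

The previous bound was Kim's five \cite{Kim25}. The cases $k=2$ and $k=3$ of
Problem~\ref{prob:translate} remain open.

\subsection{Our Results: One Rectangle with Matching Rules}

\begin{enumerate}
\setcounter{enumi}{3}
\item A single rectangle of thickness $2$, with a rule on touching pairs and
  one marked corner, can simulate any set of Wang tiles
  (Theorem~\ref{thm:bars}).
\item The shape $S$ can enforce every rule of this kind
  (Lemma~\ref{lem:enforce}).
\end{enumerate}

This two-stage plan is Stade's \cite{Sta25}. He also proves undecidability for
one long tile with matching rules, and then enforces the rules with a small
``staple'', a device from \cite{DL24} that goes back to Ollinger's ``teeth''
\cite{Oll09}. We also borrow Ollinger's idea of passing bits between two long
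tiles through a bundle of thin ones, and the usual practice, going back to
\cite{Gol70}, of aligning tiles by bumps and dents.

What is new is a pattern that works with right angles only. Horizontal copies
of the rectangle are stacked into square blocks, and the blocks are laid like
bricks in a wall. The gaps between blocks have variable width and are filled by
vertical copies. A Wang tile is stored in the horizontal displacement of a
block. Because the four blocks around a gap must close up, their offsets
satisfy a linear equation, and this equation makes the neighbors of a block
agree on which Wang tile it stores.

Two unwanted periodic patterns have to be excluded. The first is a wall whose
offsets are constant, which satisfies the equation trivially. We exclude it by
counting rows modulo~$3$, using bits carried by the vertical copies. The second
is the basket weave of square blocks, which uses only contacts that the wall
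needs. We exclude it with the marked corner.

\section{Grid Tilings and Bars}\label{sec:defs}

A \defn{grid tiling} is a tiling in which every tile is a union of cells of the
integer grid. The following standard fact lets us consider only grid tilings.

\begin{lemma}\label{lem:snap}
If congruent copies of finitely many connected polyominoes tile the plane, then
they have a grid tiling. If the given tiling uses no reflections, or uses only
translations, then so does the grid tiling.
\end{lemma}

\begin{proof}
The tiling is locally finite, so any two tiles are joined by a path that avoids
all corners of tiles. Two tiles that share a boundary segment have the same
pair of edge directions. Hence all tiles do, and we rotate the plane, if
necessary, to make these directions horizontal and vertical. Choose a translate
$\Lambda$ of $\Z^2$ that meets no tile boundary. Each tile contains one point of
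$\Lambda$ for each of its cells, and these points form a translate of its
pattern of cells. Replacing each point of $\Lambda$ by the unit square centered
there gives a grid tiling, up to translation.
\end{proof}

By K\H{o}nig's lemma, a grid tiling exists if and only if every finite square
can be covered by nonoverlapping tiles on the grid. So
Problems~\ref{prob:congruent} and~\ref{prob:translate} are in co-RE, as is
Problem~\ref{prob:congruent} without reflections.

Fix an even integer $\lambda\ge4$. The \defn{standard bar} is the rectangle
$[0,\lambda]\times[0,2]$, with the point $(0,2)$ as its \defn{marked corner}.
A \defn{motion} is a rotation by a multiple of $90^\circ$ followed by an integer
translation, and a \defn{bar} is the image of the standard bar under a motion.
A bar remembers its rotation, so it has one of four \defn{orientations}:
\begin{center}
\begin{tabular}{lll}
\toprule
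Orientation & Rotation & Marked corner\\
\midrule
$H$ & none & top left\\
$V^+$ & $90^\circ$ counterclockwise & bottom left\\
$\bar H$ & $180^\circ$ & bottom right\\
$V^-$ & $90^\circ$ clockwise & top right\\
\bottomrule
\end{tabular}
\end{center}
The two long edges of a bar are its \defn{sides}, and the two short edges are
its \defn{ends}.

A \defn{contact} is a pair of nonoverlapping bars that share at least one unit
edge, considered up to motions. There are finitely many contacts. A \defn{rule}
is a set of contacts, which are called \defn{allowed}. A tiling by bars is
\defn{legal} if every contact in it is allowed and no two bars have their
marked corners at the same point.

\section{Bar Tilings and Reductions}\label{sec:bars}

\subsection{Wang Tiling}

A \defn{Wang tile} is a unit square with a color on each edge. A finite set
$\W$ of Wang tiles \defn{tiles} a subset of $\Z^2$ if one can assign a tile of
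$\W$ to each point so that neighboring tiles have equal colors on their common
edge. By compactness, $\W$ tiles $\Z^2$ if it tiles a quadrant. A tiling is
\defn{periodic} if it is invariant under two independent translations.

\begin{theorem}[Berger \cite{Ber66}]\label{thm:berger}
It is co-RE-complete whether a given finite set of Wang tiles tiles $\Z^2$.
Some such set tiles $\Z^2$ but has no periodic tiling.
\end{theorem}

The rest of this section proves the following reduction.

\begin{theorem}\label{thm:bars}
From a finite nonempty set $\W$ of Wang tiles one can compute a length
$\lambda$ and a rule with these properties.
\begin{enumerate}
\item If $\W$ tiles $\Z^2$, then there is a legal tiling that uses only the
  orientations $H$, $V^+$ and~$V^-$.
\item If there is a legal tiling, then $\W$ tiles $\Z^2$.
\item If there is a periodic legal tiling, then $\W$ has a periodic tiling.
\end{enumerate}
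\end{theorem}

\subsection{Steps and Offsets}

A \defn{state} is a triple $q=(w,i,k)$ with $w\in\W$ and $i,k\in\Z/3\Z$. Its
\defn{phase} is $i+k$, represented in $\{0,1,2\}$. There are two kinds of
\defn{steps} between states:
\begin{itemize}
\item an \defn{east step} $(w,i,k)\to(w',i+1,k)$, whenever $w'$ may be placed
  east of $w$;
\item a \defn{north step} $(w,i,k)\to(w',i,k+1)$, whenever $w'$ may be placed
  north of $w$.
\end{itemize}
The phase of a step is the phase of its first state. Every step increases the
phase by $1$ modulo~$3$.

Number the states $1,\dots,n$, and give state number $s$ the \defn{weight}
$8\cdot5^s$. Write $p(q)$ for the weight of $q$. By uniqueness of base-$5$
expansions,
\begin{equation}\label{eq:unique}
\text{two sums of at most four weights are equal only if they have the same
terms.}
\end{equation}
Put $M=8\cdot5^n$ and $\lambda=26M$. Any two weights differ by less than $M$.
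The \defn{offset} of a step $q\to q'$ of phase $j$ is
\begin{equation}\label{eq:offset}
\pm14M+5Mj+1+p(q')-p(q),
\end{equation}
with the plus sign for an east step and the minus sign for a north step. For
$j\in\{0,1,2\}$, define the \defn{top zone} $T_j$ and the \defn{bottom zone}
$T'_j=\lambda-T_j$ by
\[
T_j=[\,11M+5Mj+1,\;15M+5Mj+1\,],\qquad
T'_j=[\,11M-5Mj-1,\;15M-5Mj-1\,].
\]
The three top zones are disjoint subintervals of $(0,\lambda)$, and so are the
three bottom zones.

\begin{lemma}\label{lem:offsets}
Let $\omega$ be the offset of a step of phase $j$.
\begin{enumerate}
\item For an east step, $0<\omega<\lambda$, \ $\omega\in T_j$, and
  $\lambda-\omega\in T'_j$.
\item For a north step, $-\lambda<\omega<0$, \ $\lambda+\omega\in T_j$, and
  $-\omega\in T'_j$.
\item We have $\omega\equiv1\pmod 8$. Each of the four points above lies a
  multiple of $8$ from the left endpoint of its zone.
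\item The offset determines the step.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1--3 follow directly from \eqref{eq:offset}, since $M$ and all weights
are multiples of $8$ and $|p(q')-p(q)|<M$. For part~4, the sign of $\omega$
determines the kind of step and the zone determines $j$. So $\omega$ determines
$p(q')-p(q)$. Because $q\ne q'$, this difference determines $q$ and $q'$
by~\eqref{eq:unique}.
\end{proof}

\subsection{The Rule}

Define three words of length four,
\[
c_0={+}{+}{+}{+},\qquad c_1={+}{-}{+}{+},\qquad c_2={+}{+}{-}{+},
\]
with indices read modulo $3$. Divide each zone into intervals of length $2$,
called \defn{positions}. Their endpoints are odd. Label the positions of $T_j$
from left to right by repeating $c_j$, and those of $T'_j$ by repeating
$c_{j-1}$.

A contact is allowed if some motion takes one of its bars to the standard bar
and the other to one of the following.
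\begin{description}
\item[Stack.] A bar of orientation $H$ or $\bar H$ that shares a whole side
  with the standard bar.
\item[Lap.] The translate of the standard bar by $(\omega,2)$, where $\omega$
  is the offset of a step.
\item[Even joint.] A bar of orientation $V^-$ with one end equal to
  $[x,x+2]\times\{0\}$ or $[x,x+2]\times\{2\}$, where $x$ is even and
  $0\le x\le\lambda-2$.
\item[Odd joint.] A vertical bar with one end equal to $I\times\{2\}$ for a
  position $I$ of a top zone, or to $I\times\{0\}$ for a position $I$ of a
  bottom zone. Its orientation is $V^+$ or $V^-$ according to the label
  of~$I$.
\end{description}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.22,font=\small]
  \draw[fill=gray!25] (0,0) rectangle (16,2);
  \draw[fill=gray!25] (2,18) rectangle (18,20);
  \foreach \y in {2,4,...,16} {
    \draw (-11,\y) rectangle ++(16,2);
    \draw (13,\y) rectangle ++(16,2);
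  }
  \foreach \x/\s in {5/+,7/-,9/+,11/+} {
    \draw[fill=blue!12] (\x,2) rectangle ++(2,16);
    \node at (\x+1,10) {$\s$};
  }
  \node at (8,1) {$D$};   \node at (10,19) {$U$};
  \node at (-3,3) {$L$};  \node at (21,3) {$R$};
  \node at (-3,17) {$L'$}; \node at (21,17) {$R'$};
\end{tikzpicture}
\caption{One gap of the wall, not to scale. All horizontal bars have
orientation $H$. The vertical bars have orientation $V^+$ or $V^-$ as marked.}
\label{fig:gap}
\end{figure}

\subsection{From a Wang Tiling to a Wall}

\begin{proof}[Proof of Theorem~\ref{thm:bars}(1)]
Let $\tau\colon\Z^2\to\W$ be a tiling, with the first coordinate increasing to
the east and the second to the north. Put
$q(i,k)=(\tau(i,k),\,i\bmod3,\,k\bmod3)$. Choose integers $z_m$, for $m\in\Z$,
with $z_{m+1}-z_m=5M(m\bmod3)+1$, and set
\[
x(i,k)=14M(i-k)+z_{i+k}+p(q(i,k)).
\]
Then $x(i+1,k)-x(i,k)$ is the offset of the east step $q(i,k)\to q(i+1,k)$, and
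$x(i,k+1)-x(i,k)$ is the offset of the north step $q(i,k)\to q(i,k+1)$.

Call the strip $m\lambda\le y\le(m+1)\lambda$ \defn{row} $m$. \defn{Block}
$(i,k)$ is the $\lambda\times\lambda$ square in row $i+k$ whose left edge has
coordinate $x(i,k)$. Fill each block with $\lambda/2$ bars of orientation $H$.
Blocks $(i,k+1)$ and $(i+1,k)$ are consecutive in their row. The gap between
them has width $2M+p(q(i+1,k))-p(q(i,k+1))$, which is a positive multiple
of~$8$. Fill it with vertical bars whose signs repeat $c_j$ from left to right,
where $j=(i+k)\bmod3$. See Figure~\ref{fig:gap}. This tiles the plane, and we
check that the tiling is legal.

\textbf{Contacts within a row.} Parallel bars meet in stacks. Each word $c_j$
begins and ends with $+$, so the ends of the horizontal bars meet only bars of
orientation $V^+$. A clockwise quarter-turn takes $V^+$ to $H$ and $H$ to
$V^-$, so these contacts are even joints.

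\textbf{Contacts between rows.} Let $a$ and $b$ be the offsets of the north and
east steps leaving $q(i,k)$. Measured from the left edge of block $(i,k)$, the
gap between blocks $(i,k+1)$ and $(i+1,k)$ is $[\lambda+a,\,b]$. By
Lemma~\ref{lem:offsets} it lies in $T_j$ and starts at the beginning of a copy
of $c_j$. So the top of block $(i,k)$ is covered by a lap, a run of odd joints,
and another lap.

Let $a'$ and $b'$ be the offsets of the north and east steps entering
$q(i+1,k+1)$. They have phase $j+1$. Measured from the left edge of block
$(i+1,k+1)$, the same gap is $[\lambda-b',\,-a']$. It lies in $T'_{j+1}$ and
again starts at the beginning of a copy of $c_j$. So the upper ends of its bars
also form odd joints. This accounts for all contacts between rows.

\textbf{Marked corners.} Every corner of a bar in row $m$ has $x$-coordinate
congruent to $z_m$ modulo~$2$. Since $z_{m+1}-z_m$ is odd, bars in different
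rows share no corner. Within a row, distinct bars of the same orientation have
distinct marked corners. The marked corners of the $V^+$ bars lie on the bottom
line of the row, and those of the other bars do not. Finally, a $V^-$ bar and
an $H$ bar could share a marked corner only if the $V^-$ bar were immediately
to the left of a block. But every gap ends with a $V^+$ bar.
\end{proof}

\subsection{From a Legal Tiling to a Wang Tiling}

Fix a legal tiling. The only allowed contacts that involve an end are joints.
So no two bars meet end to end, and every end lies within a side of a single
perpendicular bar.

\begin{lemma}\label{lem:sides}
Every side of every bar $X$ is of exactly one of the following kinds.
\begin{description}
\item[Stacked.] It is shared in full with a parallel bar.
\item[Closed.] It is covered by $\lambda/2$ ends forming even joints. The
  orientation of each of these bars is that of $X$ turned clockwise by
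  $90^\circ$.
\item[Open.] It is covered, in order, by a lap, a nonempty run of ends forming
  odd joints, and a second lap.
\end{description}
In particular, a side is closed if an end covers its first or last two units.
\end{lemma}

\begin{proof}
A side that is not stacked is covered by laps and ends. Without laps, it is
divided into ends of length $2$, so it is closed. All bars have the same
length, so a lap covers an initial or a final part of the side. That part has
odd length $\lambda-|\omega|$. The rest of the side then has odd length and
cannot be covered by ends alone, so there is a second lap at the other extreme.
The two lapping bars cannot meet end to end. Hence at least one end lies
between them, and all such ends begin at odd distance from the endpoints of the
side.
\end{proof}

The next lemma excludes the basket weave. It is the only use of the marked
corner.

\begin{lemma}\label{lem:open}
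Some side is open.
\end{lemma}

\begin{proof}
Suppose not. Then every end lies in a closed side. Rotate the plane so that
some bar has orientation $V^-$. Its lower end lies in the closed top side of a
bar $X$, which must have orientation $H$. Translate so that $X$ is the standard
bar. The leftmost bar standing on $X$ is $Y=[0,2]\times[2,\lambda+2]$.

The left end of $X$ lies in the closed right side of a bar $Z$, which must have
orientation $V^+$. That side is covered by ends only, so it cannot continue
upward along $Y$. Thus the upper end of $Z$ is $[-2,0]\times\{2\}$. This end
lies in the closed bottom side of a bar $X'$, which must have orientation
$\bar H$. Since $X'$ does not overlap $Y$, we have
$X'=[-\lambda,0]\times[2,4]$. The marked corner of $X'$ is its bottom right
corner $(0,2)$. This is also the marked corner of $X$, a contradiction.
\end{proof}

So the tiling contains a lap. After rotating the plane, we may assume that the
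set
\[
\mathcal D=\{\text{bars of orientation $H$ whose top side is open}\}
\]
is nonempty. On top of each $D\in\mathcal D$ lie a \defn{left lap}
$L=D+(a,2)$ and a \defn{right lap} $R=D+(b,2)$. Here $a<0$ is the offset of a
north step and $b>0$ is the offset of an east step. Define the translates
\[
\north(D)=L+(0,\lambda-2),\qquad \east(D)=R+(0,\lambda-2).
\]
We now show that the configuration of Figure~\ref{fig:gap} is forced.

\begin{lemma}\label{lem:gap}
For $D\in\mathcal D$, both $L'=\north(D)$ and $R'=\east(D)$ are bars of the
tiling and belong to $\mathcal D$. The upper ends of the vertical bars standing
on $D$ lie on a single bar $U$, which is the right lap of $L'$ and the left lap
of $R'$. Consequently $\east(\north(D))=\north(\east(D))$.
\end{lemma}

\begin{proof}
Assume that $D$ is the standard bar. The vertical bars standing on $D$ fill the
rectangle $K=[\lambda+a,\,b]\times[2,\lambda+2]$, whose width is less than
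$\lambda$. The right end of $L$ covers the lowest two units of the left side of
the first bar of $K$. By Lemma~\ref{lem:sides} that side is closed, so it is
covered by $\lambda/2$ bars with the same orientation as $L$. The highest of
them is $L'$. The same argument applies to~$R'$.

The upper end of each bar of $K$ lies within a side of a horizontal bar. Two
consecutive ends lie on the same horizontal bar, because bars cannot meet end
to end. So one bar $U$ covers the top of $K$. Since $U$ is wider than $K$, it
also shares part of its bottom side with $L'$ or $R'$, and this contact must be
a lap. Hence $U$ has orientation $H$ and its bottom side is open. An open side
has a lap at each extreme, so $U$ extends beyond $K$ in both directions and
laps both $L'$ and $R'$. Thus $L',R'\in\mathcal D$, and $U$ is the right lap of
$L'$ and the left lap of $R'$. Both $\east(L')$ and $\north(R')$ equal
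$U+(0,\lambda-2)$.
\end{proof}

\begin{lemma}\label{lem:states}
For each $D\in\mathcal D$, the steps of its two laps start at the same state
$q(D)$. They are the north step $q(D)\to q(\north(D))$ and the east step
$q(D)\to q(\east(D))$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{lem:gap}. Name the offsets of the four laps,
and the steps that they determine, as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Lap & Offset & Step\\
\midrule
$L$ on $D$ & $a$ & north, $u\to\ell$\\
$R$ on $D$ & $b$ & east, $u'\to r$\\
$U$ on $L'$ & $b'$ & east, $\ell'\to v$\\
$U$ on $R'$ & $a'$ & north, $r'\to v'$\\
\bottomrule
\end{tabular}
\end{center}
Computing the horizontal position of $U$ in two ways gives
\begin{equation}\label{eq:close}
a+b'=b+a'.
\end{equation}

\textbf{The phases.} The lower ends of the bars of $K$ form odd joints that
cover $[\lambda+a,\,b]$. So this interval lies in the union of the top zones,
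and hence in a single zone $T_j$. By Lemma~\ref{lem:offsets}, both $u$ and $u'$
have phase $j$. Measured from the left end of $U$, the upper ends cover
$[\lambda-b',\,-a']$. In the same way this interval lies in a single zone
$T'_{j'}$, and both $\ell'$ and $r'$ have phase $j'$.

The width $b-a-\lambda$ of $K$ is a positive multiple of $8$, so $K$ contains
at least four bars. By Lemma~\ref{lem:offsets}(3), the signs of the first four
spell $c_j$ according to $D$ and $c_{j'-1}$ according to $U$. Therefore
$j'\equiv j+1\pmod3$. Modulo~$3$, the states $u,u'$ have phase $j$, the states
$\ell,r,\ell',r'$ have phase $j+1$, and the states $v,v'$ have phase $j+2$.

\textbf{The states.} Substitute \eqref{eq:offset} into \eqref{eq:close}. All
terms other than the weights cancel, leaving
\[
p(u')+p(\ell)+p(r')+p(v)=p(u)+p(r)+p(\ell')+p(v').
\]
By \eqref{eq:unique}, the two sides involve the same states. Comparing those of
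phase $j$ gives $u=u'$, so $q(D)=u$ is well defined. Comparing those of phase
$j+1$ gives $\{\ell,r'\}=\{r,\ell'\}$ as multisets. Now $\ell\ne r$, because
these states are reached from $u$ by a north step and by an east step. Hence
$\ell=\ell'$ and $r=r'$. The first conclusion holds for every bar of
$\mathcal D$, so $\ell'=q(L')$ and $r'=q(R')$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bars}(2) and (3)]
Choose $D\in\mathcal D$. For $i,k\ge0$, let $\tau(i,k)$ be the Wang tile in the
state $q(\east^i\north^k(D))$. The maps $\east$ and $\north$ commute by
Lemma~\ref{lem:gap}. So Lemma~\ref{lem:states} shows that $\tau$ tiles a
quadrant, and therefore $\W$ tiles $\Z^2$.

Suppose that the legal tiling has a lattice $\Lambda$ of periods. Then $q$,
$\east$ and $\north$ are defined on the finite set $\mathcal D/\Lambda$. Choose
$s\ge1$ such that $\east^s$ and $\north^s$ are idempotent on this set, and
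replace $D$ by $\east^s\north^s(D)$. The class of the new $D$ is fixed by both
$\east^s$ and $\north^s$. So $\tau$ has period $s$ in both coordinates and
extends to a periodic tiling of $\Z^2$.
\end{proof}

\section{Tiling Hardness}

\subsection{The Staple}

Recall that $S$ is the square $[-4,4]^2$ with the two middle cells of each side
removed. It has all eight symmetries of the square. It is the union of the
central square $[-3,3]^2$ and four $3\times3$ corner squares, so each of its
cells lies in a $3\times3$ square contained in~$S$.

\begin{lemma}\label{lem:staple}
There is no grid tiling by copies of $S$ alone.
\end{lemma}

\begin{proof}
A cell in a notch of one copy would lie in a $3\times3$ square contained in
another copy. The notch has width $2$, so this square would overlap the first
copy.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.19,font=\small]
  \begin{scope}[shift={(-40,1)}]
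    \draw[thick,fill=blue!12] (1,4)--(4,4)--(4,1)--(3,1)--(3,-1)--(4,-1)
      --(4,-4)--(1,-4)--(1,-3)--(-1,-3)--(-1,-4)--(-4,-4)--(-4,-1)--(-3,-1)
      --(-3,1)--(-4,1)--(-4,4)--(-1,4)--(-1,3)--(1,3)--cycle;
    \node at (0,0) {$S$};
  \end{scope}
  \fill[gray!25] (-28,8)--(-28,0)--(-23,0)--(-23,1)--(-24,1)--(-24,4)--(-21,4)
    --(-21,3)--(-19,3)--(-19,4)--(-16,4)--(-16,1)--(-17,1)--(-17,0)--(-3,0)
    --(-3,3)--(-2,3)--(-2,0)--(2,0)--(2,-3)--(3,-3)--(3,0)--(17,0)--(17,-1)
    --(16,-1)--(16,-4)--(19,-4)--(19,-3)--(21,-3)--(21,-4)--(24,-4)--(24,-1)
    --(23,-1)--(23,0)--(28,0)--(28,8)--cycle;
  \draw[thick] (-28,0)--(-23,0)--(-23,1)--(-24,1)--(-24,4)--(-21,4)
    --(-21,3)--(-19,3)--(-19,4)--(-16,4)--(-16,1)--(-17,1)--(-17,0)--(-3,0)
    --(-3,3)--(-2,3)--(-2,0)--(2,0)--(2,-3)--(3,-3)--(3,0)--(17,0)--(17,-1)
    --(16,-1)--(16,-4)--(19,-4)--(19,-3)--(21,-3)--(21,-4)--(24,-4)--(24,-1)
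    --(23,-1)--(23,0)--(28,0);
  \node at (8,5) {$B$};
  \node at (-20,-6) {unclaimed site};
  \node at (-3.5,-2) {slot};
  \node at (2.5,-6) {key};
  \node at (20,-6) {claimed site};
\end{tikzpicture}
\caption{The staple $S$, and the middle of one segment of $B$.}
\label{fig:staple}
\end{figure}

\subsection{Enforcing a Rule}

\begin{lemma}\label{lem:enforce}
From a length $\lambda$ and a rule one can compute a simply connected polyomino
$B$ with these properties.
\begin{enumerate}
\item Every legal tiling gives a grid tiling by translates of $S$ and rotated
  copies of $B$, using the same rotations as the bars.
\item Every grid tiling by congruent copies of $B$ and $S$ gives a legal
  tiling, which is periodic if the given tiling is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ and $f'$ be unit edges on the boundary of the standard bar, possibly
equal. There is exactly one contact in which edge $f$ of one bar coincides with
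edge $f'$ of the other. Call the pair \defn{forbidden} if this contact is not
allowed, and list the forbidden pairs as $\{f_1,f'_1\},\dots,\{f_m,f'_m\}$. All
contacts of a tiling are allowed exactly when no forbidden pair of edges
coincides.

\textbf{Construction.} Scale the standard bar by $N=40(m+1)$. Each unit edge on
its boundary becomes a \defn{segment} of length $N$. Give each segment a
coordinate $t\in[-N/2,N/2]$ that increases counterclockwise around the bar.
Modify the scaled rectangle as follows (Figure~\ref{fig:staple}).
\begin{enumerate}
\item On every segment, attach a \defn{key} of width $1$ and length $3$ over
  $2\le t\le3$. Cut a \defn{slot} of width $1$ and depth $3$ over
  $-3\le t\le-2$.
\item A \defn{site} is a translate of $S$ centered on a segment, either at
  $t=\pm20k$ with $1\le k\le m$ or at an endpoint. Remove all sites from the
  rectangle.
\item Add back in full the \defn{claimed} sites. These are the site at the
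  marked corner and, for each $k$, the site at $t=20k$ on $f_k$ and the site at
  $t=-20k$ on $f'_k$.
\end{enumerate}
Call the result $B$. The keys, slots and sites are pairwise disjoint. Each of
them changes the rectangle by attaching a disk along a single arc, or by
removing a disk that meets the boundary in a single arc. So $B$ is simply
connected.

\textbf{From bars to polyominoes.} Scale a legal tiling by $N$, and replace
each bar by the corresponding copy of $B$. Where two bars share a segment,
their coordinates run in opposite directions. So each key fills a slot, and the
sites of the two bars coincide. Each site is removed from every rectangle that
it meets. A site inside a segment is claimed twice only if a forbidden pair of
edges coincides, and a site at an endpoint is claimed twice only if two marked
corners coincide. Neither happens. Hence the copies of $B$ do not overlap, and
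they cover everything except the unclaimed sites. Fill these with translates
of~$S$.

\textbf{From polyominoes to bars.} Call a cell of a tile \defn{thin} if it lies
in no $2\times2$ square contained in that tile. The staple has no thin cells.
The thin cells of $B$ are the cells of its keys, together with one cell on each
side of the mouth of every unclaimed site. So two thin cells are adjacent only
within a key.

Consider a grid tiling by congruent copies of $B$ and $S$. By
Lemma~\ref{lem:staple} it contains a copy of $B$. Call a copy \defn{aligned} if
it is not reflected and the corners of its underlying rectangle lie in
$N\Z^2$. After reflecting and translating the whole tiling, we may assume that
some copy is aligned.

Let $B_1$ be an aligned copy and $\sigma$ one of its segments. The tile that
covers the deepest cell of the slot on $\sigma$ is connected and has more than
three cells, so it contains the whole slot. The three cells of the slot are
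thin in that tile. Therefore the tile is a copy $B_2$ of $B$, and these cells
form one of its keys, with the tip at the deepest cell. The segment $\sigma'$
carrying this key lies on the same line as $\sigma$, and the rectangle of $B_2$
lies on the other side of that line.

Let $t$ and $t'$ be the coordinates on $\sigma$ and $\sigma'$. If $B_2$ were
reflected, they would run in the same direction, so $t'=t+5$. The key of
$\sigma$ would then enter the rectangle of $B_2$ over $7\le t'\le8$, where
nothing has been removed, and the tiles would overlap. So $B_2$ is not
reflected and $t'=-t$. Thus $\sigma'=\sigma$, and $B_2$ is aligned.

It follows that the set of $N\times N$ grid squares lying in rectangles of
aligned copies is closed under adjacency, so it consists of all such squares.
No square lies in two of the rectangles, because each copy contains the central
cells of its own squares. Scaling down by $N$ gives a tiling by bars. This
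tiling is legal: a forbidden pair of edges, or two coinciding marked corners,
would make two copies of $B$ contain the same site.

Finally, the aligned copies leave only isolated sites uncovered, so there are
no other copies of $B$. Every period of the given tiling therefore permutes the
aligned copies, and gives a period of the tiling by bars.
\end{proof}

\subsection{Two Polyominoes, and Four by Translation}

\begin{theorem}\label{thm:main}
From a finite nonempty set $\W$ of Wang tiles one can compute a simply
connected polyomino $B$ for which the following are equivalent.
\begin{enumerate}
\item $\W$ tiles $\Z^2$.
\item Translates of $S$, of $B$, and of the clockwise and counterclockwise
  quarter-turns of $B$ tile the plane.
\item Congruent copies of $B$ and $S$ tile the plane.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:enforce} to the length and rule of
Theorem~\ref{thm:bars}. Statement~1 implies statement~2 by
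Theorem~\ref{thm:bars}(1) and Lemma~\ref{lem:enforce}(1). Statement~2 is a
special case of statement~3. If statement~3 holds, then Lemma~\ref{lem:snap}
gives a grid tiling, Lemma~\ref{lem:enforce}(2) gives a legal tiling, and
Theorem~\ref{thm:bars}(2) gives statement~1.
\end{proof}

A tiling by translations and rotations is a tiling by congruent copies, and
includes the tilings in statement~2. So its existence is also equivalent to the
three statements. Theorem~\ref{thm:berger} and the membership in co-RE noted in
Section~\ref{sec:defs} now give our main results.

\begin{corollary}\label{cor:two}
Given a simply connected polyomino $B$, it is co-RE-complete whether $B$ and
the fixed polyomino $S$ tile the plane by translations and rotations, with or
without reflections.
\end{corollary}

\begin{corollary}\label{cor:four}
It is co-RE-complete whether four simply connected polyominoes tile the plane
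by translations, even if one of them is $S$ and the other three are rotations
of each other.
\end{corollary}

\begin{corollary}\label{cor:aperiodic}
There are four simply connected polyominoes that have a grid tiling by
translations but no periodic grid tiling, even by congruent copies.
\end{corollary}

\begin{proof}
Take a set $\W$ that tiles $\Z^2$ but has no periodic tiling, and use the four
polyominoes of Theorem~\ref{thm:main}(2). By Lemma~\ref{lem:enforce}(2) and
Theorem~\ref{thm:bars}(3), a periodic grid tiling would give a periodic tiling
by~$\W$.
\end{proof}

\begin{thebibliography}{MIT25}

\bibitem[Ber66]{Ber66}
R. Berger. The undecidability of the domino problem.
\emph{Memoirs of the American Mathematical Society} 66, 1966.

\bibitem[Bha20]{Bha20}
S. Bhattacharya. Periodicity and decidability of tilings of $\Z^2$.
\emph{American Journal of Mathematics} 142:255--266, 2020.

\bibitem[BN91]{BN91}
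D. Beauquier and M. Nivat. On translating one polyomino to tile the plane.
\emph{Discrete \& Computational Geometry} 6:575--592, 1991.

\bibitem[DL24]{DL24}
E. D. Demaine and S. Langerman. Tiling with three polygons is undecidable.
arXiv:2409.11582, 2024.

\bibitem[DL26a]{DL26a}
E. D. Demaine and S. Langerman. Tiling 3D space by (translates of) a single
polycube is undecidable. arXiv:2610.12392, 2026.

\bibitem[DL26b]{DL26b}
E. D. Demaine and S. Langerman. Tiling the plane by a single disconnected
polyomino is undecidable. arXiv:2612.35666, 2026.

\bibitem[Gol70]{Gol70}
S. W. Golomb. Tiling with sets of polyominoes.
\emph{Journal of Combinatorial Theory} 9:60--71, 1970.

\bibitem[Kim25]{Kim25}
Y. Kim. Undecidability of tiling the plane with a set of 5 polyominoes.
Preprint, 2025.

\bibitem[MIT25]{MIT25}
MIT--ULB CompGeom Group, Z. Abel, H. Akitaya, L. Chung, E. D. Demaine,
J. Diomidova, D. Hendrickson, S. Langerman, and J. Lynch.
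Undecidability of tiling with a tromino. arXiv:2509.07906, 2025.

\bibitem[Oll09]{Oll09}
N. Ollinger. Tiling the plane with a fixed number of polyominoes. In
\emph{Language and Automata Theory and Applications}, Lecture Notes in Computer
Science 5457, Springer, 2009.

\bibitem[Sta25]{Sta25}
J. Stade. Two tiling is undecidable. arXiv:2506.11628, 2025.

\bibitem[YS26]{YS26}
Yang and Shen. Undecidability of tiling the plane by translations of two tiles.
arXiv:2612.28486, 2026.

\bibitem[YZ24]{YZ24}
C. Yang and Z. Zhang. Translational tiling with 8 polyominoes is undecidable.
Preprint, 2024.

\end{thebibliography}

\end{document}
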